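\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\k{\mathbf{k}}
\def\p{\partial}
\def\ga{\mathfrak{g}}
\def\ha{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Calculating Galois groups of prolongations by commutators,\\
with an application to hypertranscendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Our aim is a short proof of the criterion of C.~Hardouin, A.~Minchenko, and
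A.~Ovchinnikov for the hypertranscendence, with respect to a parameter, of
the solutions of an inhomogeneous linear differential equation with
quasi-simple Galois group. The proof uses only classical Picard--Vessiot
theory. The Lie algebra of the Galois group of the inhomogeneous equation is
perfect, and a commutator calculation then shows that the first derivative
with respect to the parameter controls all of the higher ones. As a result,
the criterion holds over any algebraically closed field of constants of
characteristic zero.

\smallskip\noindent
\textbf{Keywords} Differential Galois theory $\cdot$ Differential
transcendence $\cdot$ Prolongations
\end{abstract}

\tableofcontents

\section{Introduction}

A function that depends on a parameter is hypertranscendental with respect
to that parameter if it and its successive derivatives in the parameter are
algebraically independent. For solutions of linear functional equations,
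Cassidy and Singer \cite{CS} and Hardouin and Singer \cite{HS} turned this
property into a question about a linear differential algebraic group, the
parameterized Galois group. Bl\'azquez-Sanz, Casale, and D\'iaz Arboleda
\cite{BCD} later obtained this group from the classical Galois groups of the
prolonged equations. For simple groups, they rely on classification theorems
of Cassidy \cite{Cas} and Kiso.

Hardouin, Minchenko, and Ovchinnikov \cite[Theorem~4.7]{HMO} found an
effective hypertranscendence criterion for equations $L(y)=b$ in which $L$
is irreducible and has a quasi-simple Galois group. Their proof, the only
one that we know of, is set in differential Tannakian categories. It combines
Cassidy's classification, a description of the unipotent radical of the
parameterized Galois group \cite[Theorem~3.19]{HMO}, and a splitting theorem
for differential representations \cite[Theorem~4.6]{HMO}.

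In this paper, we prove the criterion in full (Theorem~\ref{thm:criterion})
without these results and without differential algebraic groups. The key
point is that, if $\ga$ is a simple Lie algebra and $V$ is a non-trivial
irreducible $\ga$-module, then $V\rtimes\ga$ is still perfect. The commutator
of an automorphism that first moves the solutions at order $1$ in the
parameter and one that first moves them at order $r$ is an automorphism that
moves them only from order $r+1$ on. For a perfect Lie algebra, these
commutators supply all the automorphisms that we need, so only the first
derivative has to be examined.

Several ingredients are familiar. Jet groups and their successive kernels
appear in the work of Buium \cite{Bui} and Pillay \cite{Pil} on Cassidy's
theorem, and we write prolongations as Taylor series, as in \cite{BCD}. The
commutator identity is the usual one for congruence filtrations
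\cite[Part~I, Chapter~II]{Ser}. Lemma~\ref{lem:descent} and Step~1 of the
proof of Theorem~\ref{thm:criterion} are the standard argument for equations
without parameters (cf.\ Berman and Singer \cite{BS}). Our contribution is
to apply the commutator argument to the non-reductive group of $L(y)=b$
directly.

Section~\ref{sec:notions} lists the textbook facts that we use. The Galois
groups of prolongations are studied in Section~\ref{sec:prolong}. We prove
the criterion in Section~\ref{sec:criterion} and illustrate it with the
Lommel equation in Section~\ref{sec:lommel}.

\section{Preliminary notions}\label{sec:notions}

We fix our notation and then recall what we need about algebraic groups and
Picard--Vessiot extensions.

\subsection{Differential algebra}

Throughout, $K\subset F$ are fields of characteristic zero with two
commuting derivations $\p$ and $\delta$. They have the same field of
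$\p$-constants, $\k=K^\p=F^\p$, which is \textbf{algebraically closed}. This
includes the setting of \cite{HMO}, where $\k$ is $\delta$-closed.
Derivations and automorphisms act on matrices entrywise. For a matrix $X$,
we write $K(X)$ for the field generated by its entries, and $X\in E$ if all
of its entries lie in the field $E$.

\subsection{Linear algebraic groups}

All algebraic groups are over $\k$. Closed subgroups of the additive group
$\k^d$ are linear subspaces. A group with a faithful irreducible
representation is reductive, and the algebraic representations of a
reductive group are completely reducible.

\begin{definition}\label{def:qs}
A Lie algebra $\ha$ is \emph{perfect} if $[\ha,\ha]=\ha$. A linear algebraic
group is \emph{quasi-simple} if its Lie algebra is simple (and non-abelian).
\end{definition}

Every finite central extension of a non-commutative simple algebraic group
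of positive dimension is quasi-simple in this sense. We do not assume that
the group is connected.

\subsection{Picard--Vessiot extensions}

Let $P\in K^{d\times d}$ and $X\in\GL_d(F)$ satisfy $\p X=PX$. Since
$F^\p=\k$, the field $E=K(X)$ is a \emph{Picard--Vessiot extension} (PV
extension) of $K$. Its Galois group $\Gal(E/K)$ consists of the
$K$-automorphisms of $E$ that commute with $\p$. They are not required to
commute with $\delta$. We use the following facts from
\cite[Theorem~1.27, Proposition~1.34, and Corollaries~1.30, 1.38,
and~2.35]{vdPS}.

\begin{itemize}
\item[(P1)] The map $\sigma\mapsto X^{-1}\sigma(X)$ identifies $\Gal(E/K)$
with a closed subgroup of $\GL_d(\k)$ of dimension $\trdeg(E/K)$. Its Lie
algebra consists of the matrices $X^{-1}D(X)$, where $D$ is a $K$-derivation
of $E$ that commutes with $\p$.
\item[(P2)] The map $M\mapsto\Gal(E/M)$ is a bijection from the intermediate
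$\p$-fields to the closed subgroups, and the fixed field of $\Gal(E/M)$ is
$M$. If $M/K$ is a PV extension, then $\Gal(E/M)$ is normal and the
restriction map $\Gal(E/K)\to\Gal(M/K)$ is onto.
\item[(P3)] The solutions in $E$ of any homogeneous linear $\p$-system over
$K$ form a finite-dimensional algebraic representation of $\Gal(E/K)$.
\item[(P4)] If $P$ is the companion matrix of an irreducible operator in
$K[\p]$, then $\Gal(E/K)$ acts irreducibly on $\k^d$.
\end{itemize}

\begin{lemma}\label{lem:descent}
Suppose that $\Gal(E/K)$ is reductive. If a linear system $\p y=Qy+q$ with
coefficients in $K$ has a solution in $E$, then it has a solution in $K$.
\end{lemma}

\begin{proof}
By (P3), the solutions $(y,\lambda)$ in $E$ of $\p y=Qy+\lambda q$,
$\p\lambda=0$ form a representation of $\Gal(E/K)$, on which $\lambda$ is a
non-zero invariant linear form. A stable complement to its kernel is spanned
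by a fixed vector $(y,1)$. By (P2), $y\in K$.
\end{proof}

\section{Calculating the Galois groups of prolongations}\label{sec:prolong}

In this section, we compare the fields generated by the successive
$\delta$-derivatives of a fundamental matrix. Let $P\in K^{d\times d}$ and
$X\in\GL_d(F)$ satisfy $\p X=PX$, and set
\[
E_r=K(X,\delta X,\dots,\delta^rX),\qquad \ha=\Lie\Gal(E_0/K).
\]

\begin{theorem}\label{thm:prolong}
With this notation, the following statements hold.
\begin{enumerate}
\item Each $E_r$ is a PV extension of $K$.
\item The elements of $\Gal(E_1/E_0)$ are given by
$\delta X\mapsto\delta X+Xa$, where $a$ ranges over an ideal $\fa_1$ of
$\ha$ of dimension $\trdeg(E_1/E_0)$.
\item If $\fa_1=\ha$ and $\ha$ is perfect, then
$\trdeg(E_r/K)\ge(r+1)\dim\ha$ for all $r\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $t$ be a variable with $\p t=0$. The Taylor map
\[
F\to F[t]/(t^{r+1}),\qquad f\mapsto\sum_{j=0}^r\delta^j(f)\,t^j/j!,
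\]
is a ring homomorphism that commutes with $\p$. Hence, the images $X_r$ and
$P_r$ of $X$ and $P$ satisfy $\p X_r=P_rX_r$. If we replace $t$ by a
nilpotent Jordan block of size $r+1$, this becomes a linear system over $K$
with a fundamental matrix whose entries generate $E_r$. This proves~1.

By (P1), the map $\sigma\mapsto X_r^{-1}\sigma(X_r)$ identifies
$H_r=\Gal(E_r/K)$ with a closed subgroup of $\GL_d\big(\k[t]/(t^{r+1})\big)$.
For $s\le r$, the restriction map $H_r\to H_s$ is reduction modulo
$t^{s+1}$, and it is onto by (P2). For $r\ge1$, the kernel of
$H_r\to H_{r-1}$ is therefore
\[
\Gal(E_r/E_{r-1})=\{1+t^ra\mid a\in\fa_r\},
\]
where $\fa_r$ is a closed additive subgroup of $\k^{d\times d}$, that is, a
subspace. By (P1), $\dim\fa_r=\trdeg(E_r/E_{r-1})$.

2. Let $\sigma=1+ta\in\Gal(E_1/E_0)$. Comparing the coefficients of $t$ in
$\sigma(X_1)=X_1(1+ta)$ gives $\sigma(\delta X)=\delta X+Xa$. Since $\sigma$
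fixes $E_0$, the map
\[
D=\sigma\circ\delta-\delta\colon E_0\to E_1
\]
is a derivation. It vanishes on $K$, commutes with $\p$, and sends $X$ to
$Xa$. In particular, $D(E_0)\subset E_0$, and $a\in\ha$ by (P1). Thus,
$\fa_1\subset\ha$. Since $\Gal(E_1/E_0)$ is normal in $H_1$, the subspace
$\fa_1$ is stable under conjugation by $H_0$, so it is an ideal of $\ha$.

3. Let $r\ge1$, $a\in\fa_1$, and $a'\in\fa_r$. Lift $1+ta\in H_1$ and
$1+t^ra'\in H_r$ to elements $c$ and $c'$ of $H_{r+1}$. Modulo $t^{r+2}$, we
have
\[
cc'-c'c=[c-1,\,c'-1]=t^{r+1}[a,a'],\qquad\text{so}\qquad
cc'(c'c)^{-1}=1+t^{r+1}[a,a'].
\]
Hence, $[\fa_1,\fa_r]\subset\fa_{r+1}$. If $\fa_1=\ha=[\ha,\ha]$, then
$\fa_r\supset\ha$ for all $r\ge1$ by induction. Therefore, each step of the
tower $K\subset E_0\subset\dots\subset E_r$ has transcendence degree at
least $\dim\ha$.
\end{proof}

\section{A criterion of hypertranscendence}

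We first prove the criterion and then check its hypotheses in an example.

\subsection{The criterion and its proof}\label{sec:criterion}

\begin{theorem}[{cf.\ \cite[Theorem~4.7]{HMO}}]\label{thm:criterion}
Let $L\in K[\p]$ be an irreducible operator of order $n$ with companion
matrix $A$, and let $b\in K^*$. Assume that the Galois group $G$ of $L$ is
quasi-simple of dimension $m\ne n$. Let $u_1,\dots,u_n\in F$ be
$\k$-linearly independent solutions of $L(y)=0$, and let $z\in F$ satisfy
$L(z)=b$. Choose a maximal subset $\{v_1,\dots,v_m\}$ of
$\{\p^iu_j\mid 0\le i<n,\ 1\le j\le n\}$ that is algebraically independent
over $K$. Then
\begin{equation}\label{eq:family}
v_1,\dots,v_m,\ z,\p z,\dots,\p^{n-1}z,
\end{equation}
together with their $\delta$-derivatives of all orders, are algebraically
independent over $K$ if and only if
\begin{itemize}
\item[\rm(a)] no $B\in K^{n\times n}$ satisfies $\p B-\delta A=AB-BA$, and
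\item[\rm(b)] no $y\in K$ satisfies $L(y)=b$.
\end{itemize}
\end{theorem}

After dividing $L$ and $b$ by the leading coefficient of $L$, we may assume
that $L$ is monic. Let $U=(\p^iu_j)$ be the Wronskian matrix and
$Z=(z,\dots,\p^{n-1}z)^T$. Then $G=\Gal(K(U)/K)$ acts faithfully and, by
(P4), irreducibly on $V=\k^n$, so $G$ is reductive. Set $\ga=\Lie G$. We
begin by restating the two conditions.

\begin{lemma}\label{lem:conditions}
Condition {\rm(a)} is equivalent to $\delta U\notin K(U)$, and condition
{\rm(b)} is equivalent to $Z\notin K(U)$.
\end{lemma}

\begin{proof}
The matrix $(\delta U)U^{-1}$ solves the system in (a), and $Z$ solves the
first-order system associated with $L(y)=b$. By Lemma~\ref{lem:descent},
$\delta U\in K(U)$ contradicts (a), and $Z\in K(U)$ contradicts (b).
Conversely, if $B\in K^{n\times n}$ solves the system in (a), then
$\p(\delta U-BU)=A(\delta U-BU)$, so $\delta U\in BU+U\k^{n\times n}$. If
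$y\in K$ and $L(y)=b$, then $z-y\in\k u_1+\dots+\k u_n$, so $Z\in K(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The elements $v_1,\dots,v_m$ form a transcendence basis of $K(U)/K$, and
$m\ge1$. If (a) or (b) fails, then, by Lemma~\ref{lem:conditions},
$\delta v_1$ or $z$ is algebraic over $K(v_1,\dots,v_m)$. Thus, the two
conditions are necessary.

Now assume (a) and (b). We use the notation of Section~\ref{sec:prolong} for
\[
X=\begin{pmatrix}U&Z\\0&1\end{pmatrix},\qquad
P=\begin{pmatrix}A&\beta\\0&0\end{pmatrix},\qquad\beta=(0,\dots,0,b)^T.
\]
In particular, $E_0=K(U,Z)$. The group $H=\Gal(E_0/K)$ consists of matrices
$\left(\begin{smallmatrix}g&w\\0&1\end{smallmatrix}\right)$ with $g\in G$
and $w\in V$, and it maps onto $G$. We identify $V$ with the group of all
such matrices with $g=1$.

\medskip\noindent
\emph{Step 1: $H=V\rtimes G$, and the only PV extensions of $K$ between
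$K(U)$ and $E_0$ are these two fields.}
If $M$ is such an extension, then $\Gal(E_0/M)$ is a closed subgroup of $V$
that is normal in $H$. It is thus a $G$-stable subspace, so it equals $0$ or
$V$. By Lemma~\ref{lem:conditions} and (b), $K(U)\ne E_0$, so
$\Gal(E_0/K(U))=V$. Both claims follow from this and (P2). In particular,
$\ha=V\rtimes\ga$ has dimension $m+n$, and $\trdeg(E_0/K(U))=n$.

\medskip\noindent
\emph{Step 2: $\delta U\notin E_0$.}
By Theorem~\ref{thm:prolong} applied to $U$ in place of $X$, the field
$M=K(U,\delta U)$ is a PV extension of $K$, and $\trdeg(M/K(U))$ is the
dimension of an ideal of $\ga$. This dimension is $0$ or $m$, and hence is
not $n$. So $M\ne E_0$. Also, $M\ne K(U)$ by Lemma~\ref{lem:conditions} and
(a). By Step~1, $M$ is not contained in $E_0$.

\medskip\noindent
\emph{Step 3: $\fa_1=\ha=[\ha,\ha]$.}
Any ideal $I$ of $\ha$ that is not contained in $V$ equals $\ha$. Indeed,
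$I$ maps onto the simple algebra $\ga$, so it contains $[I,V]=\ga V$. The
latter is a non-zero $G$-stable subspace of $V$, so it equals $V$.

This applies to $[\ha,\ha]$, because $\ga$ is not abelian. It also applies
to $\fa_1$. Indeed, by Step~2 and (P2), some $\sigma\in\Gal(E_1/E_0)$ moves
$\delta U$. If
$a=\left(\begin{smallmatrix}\xi&w\\0&0\end{smallmatrix}\right)\in\fa_1$
corresponds to $\sigma$, then $\sigma(\delta U)=\delta U+U\xi$, so
$\xi\ne0$.

\medskip\noindent
\emph{Step 4: counting.}
By Step~3 and Theorem~\ref{thm:prolong}, $\trdeg(E_r/K)\ge(r+1)(m+n)$ for
all $r$. Let $K_r$ be the field generated over $K$ by the elements
\eqref{eq:family} and their $\delta$-derivatives of order at most $r$. The
entries of $X$ are algebraic over $K_0$. If $f$ is algebraic over $K_r$,
then differentiating its minimal polynomial shows that
$\delta f\in K_{r+1}(f)$. By induction, $E_r$ is algebraic over $K_r$. Thus,
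the $(r+1)(m+n)$ generators of $K_r$ are algebraically independent over $K$
for every $r$.
\end{proof}

\begin{remark}
The hypothesis $m\ne n$ serves only to show that $M\ne E_0$ in Step~2. If
$M=E_0$, then $\delta v_1$ is algebraic over $K_0$. So, whether or not
$m=n$, the independence in Theorem~\ref{thm:criterion} is equivalent to (a),
(b), and $K(U,\delta U)\ne K(U,Z)$.
\end{remark}

\begin{remark}
Finite groups are excluded by Definition~\ref{def:qs}, as they implicitly
are in \cite{HMO}, where the proof uses the simplicity of $\ga$. This is
necessary. Let $L\in\mathbb{Q}(x)[\p]$ be an icosahedral operator of
order~$2$, let $z$ be a $\{\p,\delta\}$-indeterminate, and let $K$ be
generated over $\k(x)$ by $b=L(z)$ and all of its derivatives. Then (a)
fails with $B=0$, but the elements $\delta^jz$ and $\delta^j\p z$, $j\ge0$,
are algebraically independent over $K$.
\end{remark}

\subsection{Application to the Lommel equation}\label{sec:lommel}

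Let $K=\k(x)$ with $\p x=1$ and $\delta x=0$, and let $\alpha\in\k$ satisfy
$\delta\alpha=1$. The Lommel equation is
\[
L(y)=\p^2y+\frac1x\,\p y+\Big(1-\frac{\alpha^2}{x^2}\Big)y=x^{\mu-1},
\qquad\mu\in\mathbb{Z}.
\]
Here $G=\SL_2$ by \cite{Kol}, so $m=3$ and $n=2$. This example comes from
\cite[Section~4.3]{HMO}, where (a) is deduced from parameterized monodromy.
It can also be checked by a local calculation.

In the coordinates $(y,x\,\p y)$, the system in (a) becomes
\[
x\,\p B=\delta R+[R-x^2N,\,B],\qquad
R=\begin{pmatrix}0&1\\\alpha^2&0\end{pmatrix},\quad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Expand a solution at $x=0$ as $B=\sum_jB_jx^j$. A lowest term with $j<0$
would satisfy $[R,B_j]=jB_j$. This is impossible, because the eigenvalues of
$[R,\,\cdot\,]$ are $0$ and $\pm2\alpha$. Hence, $\delta R=-[R,B_0]$, and so
$2\alpha=\tr(R\,\delta R)=0$, a contradiction.

For (b), we argue as in \cite{HMO}. A rational solution has no finite pole
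other than $0$, so it is a non-zero Laurent polynomial. Since
$L(x^j)=x^j+(j^2-\alpha^2)x^{j-2}$, its image under $L$ has at least two
terms and cannot be $x^{\mu-1}$. By Theorem~\ref{thm:criterion}, the five
functions \eqref{eq:family} and all of their $\delta$-derivatives are
algebraically independent over $K$.

\end{document}
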